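\documentclass[pre,aps,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Simultaneous Growth of Lyapunov Exponent and Relaxation Time in two Coupled Oscillators: Rigorous Results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the largest Lyapunov exponent and the relaxation time of two coupled oscillators can grow together with the total energy $E$. This effect was observed numerically for a harmonic oscillator coupled to a particle in a Woods-Saxon well, and was attributed to KAM tori. We treat the same Hamiltonian for weak coupling and a wide well. The zeros of an explicit collision amplitude then divide the particle energies into bands which confine the chaotic motion. In every band the exponent, measured over any fixed number of relaxation times, increases logarithmically with $E$, while the relaxation time grows without bound. In all but finitely many bands we derive an exponentially damped oscillation whose half-life is asymptotically linear in $E$. For a hard wall with nonlinear coupling we prove that almost every orbit has a positive infinite-time exponent and that both quantities diverge with $E$. The effect therefore does not require a mixed phase space.
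\end{abstract}

\maketitle

\section{Introduction}
A chaotic Hamiltonian system has two natural time scales. One is the inverse of the largest Lyapunov exponent $\lambda_1$, on which nearby orbits separate. The other is the relaxation time, on which ensemble averages approach equilibrium. Experience with strongly chaotic potentials suggests that the two vary in the same direction \cite{KAN94}.

Their relation matters for the damping of collective motion in nuclei, which has been modelled by classical particles colliding with a vibrating surface \cite{BUR95}. Papachristou {\it et al.} \cite{PAP06} studied the simplest such model, a harmonic oscillator coupled to one particle in a Woods-Saxon well. They found numerically that above a critical energy both $\lambda_1$ and the half-life $T_{1/2}$ of the oscillation increase with the energy. They conjectured that the cause is the appearance of Kolmogorov-Arnold-Moser (KAM) tori, which reduce the chaotic fraction of phase space, and they contrasted this behaviour with that of completely chaotic systems. A later numerical study with many particles invokes the same explanation \cite{PAP08}. To our knowledge the effect has not been proved, and no law for the energy dependence of either quantity has been derived.

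In other settings it is known that strong instability need not mean fast relaxation. There is numerical evidence near a phase transition \cite{YAM96}, and there are exact results for interval maps \cite{COL04}. For kicked twist maps the random phase approximation predicts the exponent and a diffusion equation \cite{CHI79,LIC83}. Blumenthal, De Simoi and Zhang \cite{BLU20} proved such a diffusion limit for a slow-fast standard map, using Dolgopyat's standard pairs \cite{DOL04}, and we adopt their method in Sec.~IV\,C. Positivity of the infinite-time exponent of the standard map on a set of positive area was established only recently \cite{OAI26,SLI26}. Those theorems concern that particular map and are not used here.

We obtain two results. The first concerns the Hamiltonian of Ref.~\cite{PAP06} itself, for weak coupling and a wide well. We prove the effect and find the laws which govern it: $\lambda_1$ grows like $\ln E$ and $T_{1/2}$ like $E$, so that the relaxation time is an {\it increasing exponential} function of the Lyapunov exponent. As proposed in Ref.~\cite{PAP06}, the effect comes with a shrinking accessible fraction of phase space, although the barriers we use are not invariant tori. The second result concerns a hard wall with a nonlinear coupling. There the whole energy surface is chaotic, and both quantities still tend to infinity.

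Section II introduces the model and the quantities which describe one collision. The results for this model are stated in Sec.~III and proved in Sec.~IV. Section V treats the completely chaotic system, and Sec.~VI contains the conclusions.

\section{Description of the model}
The Hamiltonian of Ref.~\cite{PAP06} is
\begin{equation}
H=\frac{p_r^2}{2m}+\frac{p_R^2}{2M}-\frac{V_0}{1+\exp\{[r-R_0-b(R-R_0)]/a\}}+\frac12M\omega_0^2(R-R_0)^2 .
\end{equation}
We regard $r$ as a radial coordinate, with elastic reflection at $r=0$. We measure time in units of $1/\omega_0$, and energy in units of $ma^2\omega_0^2$ from the bottom of the well. With $x=(r-R_0)/a$ and $y=\sqrt{M/m}\,(R-R_0)/a$,
\begin{equation}\label{H}
H=\frac{p^2}{2}+W(x-\eps y)+\frac{P^2+y^2}{2},\qquad W(x)=\frac{v}{1+e^{-x}},\qquad x\ge-L,
\end{equation}
where $\eps=b\sqrt{m/M}$, $L=R_0/a$ and $v=V_0/(ma^2\omega_0^2)$. We write
\[
y+iP=\sqrt{2I}\,e^{-i\theta},\qquad \chi=\theta-t,\qquad \zeta=\sqrt I\,e^{-i\chi}.
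\]
At total energy $E$ the particle has energy $u=E-I$. Since $\av{y(t)}=\sqrt2\,{\rm Re}\,[e^{-it}\av{\zeta(t)}]$, the half-life $T_{1/2}$ is the first time at which $|\av{\zeta(t)}|=|\av{\zeta(0)}|/2$. The exponent over a time $t$ is $\lambda_1(t)=t^{-1}\ln\|D\Phi^t\|$, where $\Phi^t$ is the flow on the energy surface.

Consider the uncoupled particle with energy $0<u<v$, and put $k=\sqrt{2u}$ and $\kappa=\sqrt{2(v-u)}$. Let $X(u,s)$ be its position at time $s$ after the turning point. Because $\dot p=-W(v-W)/v$ and $W=u-p^2/2$, the trajectory has the parametric form
\begin{equation}\label{traj}
p=-k\tanh\xi,\qquad W(X)=u\sech^2\xi,\qquad s=\frac{2\xi}{k}+\frac2\kappa\arctan\Big(\frac k\kappa\tanh\xi\Big).
\end{equation}
Let $Q(u,s)=W'(X(u,s))$ be the force on the surface. We define
\begin{align}
F(u)&=\int Q\cos s\,ds=k\int_{-\infty}^{\infty}e^{is(\xi)}\sech^2\xi\,d\xi,\label{F}\\
\Omega(u)&=\frac12\int W''(X)\,ds+\frac12\iint_{s'<s}{\cal K}(s,s')\cos(s-s')\,ds'ds,\label{Om}
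\end{align}
where ${\cal K}(s,s')=Q_s(s)Q_u(s')-Q_u(s)Q_s(s')$ and subscripts denote partial derivatives. The {\it collision amplitude} $F$ gives the kick received by the oscillator at first order in $\eps$. The function $\Omega$ gives its mean phase shift at second order.

We show in Sec.~IV\,A that, for every $v>0$, the zeros of $F$ in $(0,v)$ form a sequence increasing to $v$. They divide $(0,v)$ into intervals which we call {\it bands}.

\section{Lyapunov exponent, relaxation time and accessible phase space}
Fix a band $B=(u_-,u_+)$ and an energy $E>u_+$. Let $\Delta=u_+-u_-$, let $d(u)$ be the distance from $u$ to the ends of $B$, and let $B_\eta=\{u\in B:d(u)>\eta\}$. We take $\eta=(\ln L)^{-4/3}$.

The initial ensemble is the microcanonical distribution on $\{H=E,\ u\in B_\eta\}$, multiplied by a weight $w(\theta)$ which excites the oscillation. The weight is smooth and positive, has mean one, and satisfies $\int we^{-i\theta}d\theta\neq0$. We shall need the quantities
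\[
\bar\tau=\frac{2L}{\Delta}\int_{B_\eta}\frac{du}{k},\qquad
\Delta_k=\int_B\frac{du}{k},\qquad
\bar\Omega=\frac1{\Delta_k}\int_B\Omega\,du,\qquad
\Theta(u)=\int_{u_-}^u\Big(\Omega-\frac{\bar\Omega}{k}\Big)du' .
\]
None of them depends on $E$. The first is the mean time between collisions.

\begin{theorem}
Fix $v$, $B$, $E$, $w$ and any $N\ge10$. Let $\eps\to0$ with $\eps^{-10}\le L\le\eps^{-N}$, and put $t=2L\sigma/\eps^2$.

(a) For each fixed $\sigma>0$, all but a fraction $O(\eta)$ of the orbits remain in $B$ up to time $t$ and stretch a tangent vector by a factor of order at least $\eps^{-6}$ at every collision. Moreover
\begin{equation}\label{lyap}
\bar\tau\,\av{\lambda_1(t)}=\ln(\eps L)+\frac1\Delta\int_B\ln\frac{\sqrt{2(E-u)}\,|F(u)|}{k^3}\,du+o(1).
\end{equation}

(b) The ratio $\av{\zeta(t)}/\av{\zeta(0)}$ converges to a function ${\cal C}_E(\sigma)$, uniformly on bounded intervals of $\sigma$. At fixed $E$, ${\cal C}_E(\sigma)\to0$ as $\sigma\to\infty$. As $E\to\infty$, $|{\cal C}_E(\sigma)|\to1$ uniformly on bounded intervals.

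(c) Suppose that both ends of $B$ are simple zeros of $F$ and that $\delta=\Delta/(E-u_+)\le1$. Then, for all $\sigma\ge0$,
\begin{equation}\label{relax}
\big|{\cal C}_E(\sigma)-e^{-(\Gamma+i\bar\Omega)\sigma}\big|\le C\delta,\qquad
\Gamma=\frac1{\Delta_k}\int_B\Big(\frac{F^2}{8}+\frac{2\Theta^2}{F^2}\Big)\frac{du}{E-u},
\end{equation}
with $C$ independent of $E$.

(d) All bands close enough to $v$ satisfy (c) with one and the same $C$, and $\Delta/(v-u_+)\to0$ as $u_+\to v$.
\end{theorem}

The integral in Eq.~(\ref{lyap}) increases strictly with $E$. By (b), the scaled half-life $\eps^2T_{1/2}/2L$ stays finite as $\eps\to0$ and becomes arbitrarily large with $E$. Hence {\it in every band both the exponent and the relaxation time grow with the energy}. Precisely, given $E_1>u_+$, every sufficiently large $E_2$ has a larger exponent and a longer half-life than $E_1$ once $\eps$ is small.

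Part (c) gives the damped cosine which was used as a fit in Ref.~\cite{PAP06}, with frequency $1+\eps^2\bar\Omega/2L$ and damping rate $\eps^2\Gamma/2L$. Up to relative errors $O(\delta)+o(1)$, Eqs.~(\ref{lyap}) and (\ref{relax}) yield
\begin{equation}\label{law}
T_{1/2}=\frac{2L\ln2}{\eps^2\Gamma}\ \propto\ E-u_+\ \propto\ \exp\big(2\bar\tau\av{\lambda_1}\big),
\end{equation}
with constants of proportionality independent of $E$. By (d), this law holds for the upper bands already at energies $E<v$, where the particle cannot escape, and over a range in which $T_{1/2}$ increases by an arbitrarily large factor. The band occupies the fraction $q=\Delta/E$ of the disc $I\le E$ in the plane of the oscillator, so $q$ decreases while $T_{1/2}$ and $\av{\lambda_1}$ increase.

The exponent in Theorem 1 is a finite-time one. It is measured over any fixed multiple of the relaxation time, which is also the scale of the integration times in Ref.~\cite{PAP06}. The theorem is asymptotic, with a power $10$ that we have not optimized, and it does not cover the nuclear parameter values simulated there.

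\section{The role of the collision amplitude}
The reason for the effect is simple. A collision changes the particle energy by an amount proportional to $\sqrt I\,F$, and the phase of the oscillator by an amount proportional to $F/\sqrt I$. The zeros of $F$ keep the particle in its band, so any added energy goes into $I$. This strengthens the kicks which produce instability and weakens those which produce dephasing. We now give the proof. The letters $c$ and $C$ denote positive constants independent of $\eps$ and $L$.

\subsection{Zeros of the amplitude}
\begin{lemma}
(i) $F$ is analytic on $(0,v)$. As $\kappa\to0$, $F=F_*\cos(\pi/\kappa+\vartheta_*)+o(1)$ with $F_*>0$, and this may be differentiated once with respect to $1/\kappa$. (ii) $F\sinh(\pi/k)$ extends analytically to $k=0$. (iii) $|\Omega|\le C\kappa^{-3}$ on $(0,v)$.
\end{lemma}

{\it Proof.} (i) The last integral in Eq.~(\ref{F}) converges uniformly for complex $u$ near any point of $(0,v)$, so $F$ is analytic. Its two halves are complex conjugates, and $F=2\,{\rm Re}\,[e^{i\pi/\kappa}{\cal F}(\kappa)]$ with
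\[
{\cal F}(\kappa)=k\int_0^\infty\exp\Big[\frac{2i\xi}{k}-\frac{2i}{\kappa}\arctan\frac{\kappa}{k\tanh\xi}\Big]\sech^2\xi\,d\xi,\qquad k^2=2v-\kappa^2 .
\]
Applying $\kappa^2\partial_\kappa$ to the exponent gives a function which is bounded by $C(1+\xi)$ and tends to zero pointwise. By dominated convergence, $\kappa^2{\cal F}'(\kappa)\to0$ and ${\cal F}(\kappa)\to{\cal F}_0$. With $z=\coth\xi$ and $\beta=\sqrt{2/v}$,
\[
{\cal F}_0=\sqrt{2v}\int_1^\infty e^{-i\beta z}\alpha(z)\,\frac{dz}{z^2},\qquad \alpha(z)=\Big(\frac{z+1}{z-1}\Big)^{i\beta/2}.
\]
It remains to show that ${\cal F}_0\ne0$. Rotate the path to the ray from $1$ to $1-i\infty$, and define along this ray, for $\nu>0$,
\[
Y(\nu)=\nu\int e^{-i\nu z}\alpha\,dz=-ie^{-i\nu}\int_0^\infty e^{-t}(1+2i\nu/t)^{i\beta/2}dt .
\]
We have $(z^2-1)\alpha'=-i\beta\alpha$. Integrating the derivatives of $(z-1/z)\alpha e^{-i\beta z}$ and of $(z^2-1)\alpha e^{-i\nu z}$ along the ray gives, respectively,
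\[
{\cal F}_0=-\sqrt{2v}\,Y'(\beta),\qquad Y''+(1-\beta/\nu)Y=0 .
\]
This Coulomb wave equation has real coefficients, so ${\rm Im}(\bar YY')$ is constant. As $\nu\to\infty$, $Y'+iY\to0$ and $|Y|\to e^{-\pi\beta/4}|\int_0^\infty e^{-t}t^{-i\beta/2}dt|$, which is nonzero because the gamma function has no zeros. The constant is therefore nonzero, and $Y'$ never vanishes.

(ii) Fix a large $K$. For small $k$ the last integrand in Eq.~(\ref{F}) is analytic in the strip $0\le{\rm Im}\,\xi\le\pi$ outside the disc $|\xi-i\pi/2|<Kk$, since $|k\tanh\xi|<\kappa$ there. It is multiplied by $e^{-2\pi/k}$ under $\xi\to\xi+i\pi$. Cauchy's theorem, with $\xi=i\pi/2+kz$, gives
\[
2F\sinh\frac\pi k=-\oint_{|z|=K}\exp\Big[2iz+\frac{2i}\kappa\arctan\frac{k\coth kz}{\kappa}\Big]\frac{k^2\,dz}{\sinh^2kz},
\]
which is analytic at $k=0$.

(iii) Since $|W''|\le W'$, the first term of Eq.~(\ref{Om}) is at most $k$ in modulus. As a function of $u$ and $\xi$, the force $Q=u\sech^2\xi\,(1-uv^{-1}\sech^2\xi)$ satisfies $|\partial_\xi Q|\le Ck^2\sech^2\xi$ and $|\partial_uQ|\le\sech^2\xi$. Also $|\partial_us|\le C(1+|\xi|)(k^{-3}+\kappa^{-3})$ at fixed $\xi$. The chain rule gives $\int|Q_s|ds\le Ck^2$ and $\int|Q_u|ds\le C(k^{-1}+\kappa^{-3})$, and the product of these bounds the second term. $\square$

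The zeros of $F$ thus have finite order and accumulate only at $v$. On each band, including the lowest,
\begin{equation}\label{Fb}
|F|\le Cd,\qquad |F'|\le C,\qquad \big|\ln|F|\big|\le Cd^{-1/2}.
\end{equation}
Let $0\le\psi_\eta\le1$ be a cutoff equal to $1$ on $B_\eta$ and to $0$ outside $B_{2\eta/3}$, with $j$th derivative $O(\eta^{-j})$. For every small $\eta$, Eq.~(\ref{Fb}) gives
\begin{equation}\label{cut}
\int_B\big|(IF^2\psi_\eta')'\big|\,du+\int_BIF^2\psi_\eta'^2\,du\le C\eta .
\end{equation}

\subsection{The return map}
We write $\Ot(f)$ for a quantity which is $O(\eps^{-\gamma}f)$ for every $\gamma>0$, uniformly for $u\in B_{\eta/4}$. By the choice of $\eta$ and Eq.~(\ref{Fb}), the quantities $\ln L$, $1/\eta$, $1/k$ and $1/F$ are $\Ot(1)$.

Use $s$ and the uncoupled energy $h=p^2/2+W(x)$ as canonical coordinates of the particle. By Eq.~(\ref{traj}), the interaction $W(X-\eps y)-W(X)$ is $\eps$ times a function whose derivatives in $h,s,I,\theta,\eps$ are each bounded by $Ck^{-C}e^{-k|s|/2}$. We can therefore solve $H=E$ for $h$ and take $s$ as the independent variable. The $s$-derivatives of $I$, $\chi$ and $\phi=\theta-s$ are again $\eps$ times such functions. By Gronwall's lemma, their total changes have Taylor expansions in $\eps$ whose coefficients and remainders are $\Ot(1)$, together with their derivatives.

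A passage begins and ends at $x=-L$, that is at $s=\mp\tau/2$, where $\tau=2L/k+\Ot(1)$ is the uncoupled period. This estimate of $\tau$ can be differentiated. The interaction is exponentially small in $L$ at these points, so we may put $h=u$ there and extend the integrals over the whole line, absorbing the errors in the remainders. At the $n$th reflection, at time $t_n$, set $\phi_n=\theta(t_n)+\tau(u_n)/2$. The first-order interaction $-\eps Qy$ has integral $-\eps A\cos\phi$, where $A=\sqrt{2I}\,F$. With a hat for the next reflection we obtain
\begin{equation}\label{map}
\hat I=I-\eps A\sin\phi+\eps^2g_1,\qquad
\hat\phi=\phi+\tau(E-\hat I)+\eps g_2,\qquad
\hat\chi=\chi+\eps g_3 .
\end{equation}
The functions $g_j(I,\phi)$ and their derivatives are $\Ot(1)$. The passage lasts $(2L/k)[1+\Ot(\eps)]$, and the Liouville measure is $dI\,d\phi\,dt$.

We also need $\zeta$ to second order. Its equation of motion is $\dot\zeta=(i\eps/\sqrt2)\,e^{it}W'(x-\eps y)$. By first-order perturbation theory, the force differs from $Q(s)$ by
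\[
-\eps W''(X)\,y(s)-\eps\int_{-\infty}^s{\cal K}(s,s')\,y(s')\,ds',\qquad y(s)=\sqrt{2I}\cos(s+\phi),
\]
because ${\cal K}$ is the Poisson bracket of $Q(s)$ and $Q(s')$. Since ${\cal K}$ is antisymmetric and $Q$ is even in $s$,
\[
\iint_{s'<s}{\cal K}\sin(s-s')\,ds'ds=\int Q_s\sin s\,ds\int Q_u\cos s'\,ds'=-FF' .
\]
Hence, with a coefficient $g_4(u)$ that we shall not need,
\[
\hat\zeta=\zeta+\frac{i\eps F}{\sqrt2}\,e^{i\phi}\frac{\zeta}{|\zeta|}-\eps^2\Big(\frac{FF'}2+i\Omega+g_4e^{2i\phi}\Big)\zeta+\Ot(\eps^3).
\]
For uniform $\phi$ this is an isotropic step with diffusion coefficient $\eps^2F^2/8$. The drift $-\eps^2FF'\zeta/2$ is the gradient of that coefficient in the $\zeta$ plane. So for any $\psi(u,\chi)$ with derivatives $\Ot(1)$, the average of $\hat\psi-\psi$ over $\phi$ is $\eps^2{\cal A}\psi+\Ot(\eps^3)$, where
\begin{equation}\label{gen}
{\cal A}=\frac12\,\partial_u\,IF^2\,\partial_u+\frac{F^2}{8I}\,\partial_\chi^2+\Omega\,\partial_\chi .
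\end{equation}

\subsection{Diffusion and confinement}
We next justify the average over $\phi$. A {\it standard curve} is a graph $I(\phi)$ over an interval of length $2\pi$, with $|I'|,|I''|\le\eps^8$, which carries a probability density $\rho(\phi)$ with $|\rho'/\rho|\le\eps^2$.

The initial ensemble is a mixture of such curves, apart from a fraction $\Ot(L^{-1/2})$. To see this, discard the points with $x>-\sqrt L$. For the others let $t_0$ be the time of the last reflection if $p>0$, and of the next one if $p<0$. Up to exponentially small errors the motion between $0$ and $t_0$ is free, and the distribution is proportional to $w(\chi_0)\,dI_0\,d\chi_0\,dt_0$. Fix $I_0$ and $\chi_0$, cut the range of $t_0$ into intervals of length $2\pi$, and discard the remainder. Since $\phi_0=\chi_0+t_0+\tau/2$, each interval is a standard curve.

Now take a standard curve in $B_{\eta/2}$, and put $J=\partial\hat I/\partial\phi$. Along the curve
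\begin{equation}\label{J}
J=-\eps A[\cos\phi+\Ot(\eps)],\qquad dJ/d\phi=\eps A[\sin\phi+\Ot(\eps)] .
\end{equation}
The set $|J|<\eps^4$ therefore consists of at most three intervals, of length $\Ot(\eps^3)$, and we discard it. On the rest, Eq.~(\ref{map}) gives
\[
|\hat\phi'|\ge cL\eps^4\ge c\eps^{-6},\qquad \hat\phi''=\Ot(L\eps),\qquad \hat\phi''/\hat\phi'^2=\Ot(\eps^3).
\]
The image density has logarithmic derivative $\rho'/(\rho\hat\phi')-\hat\phi''/\hat\phi'^2=\Ot(\eps^3)$. Differentiating $\hat\phi-\tau(E-\hat I)=\phi+\eps g_2$ twice with respect to $\hat\phi$ shows that the first two derivatives of the image graph are $\Ot(1/L)$. The image can thus be cut into standard curves. The leftover pieces have probability $O(\eps^6)$ and are also discarded.

We repeat this step, and {\it stop} an orbit when it has been discarded or when its curve is no longer contained in $B_{\eta/2}$. Let $\sigma_*$ be the value of $\sigma$ at which this happens. Up to a fixed $\sigma$ there are $O(\eps^{-2})$ steps, so the total fraction discarded is $\Ot(\eps)$.

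Along a curve of the $n$th generation the earlier phase $\phi_{n-j}$ varies by at most $2\pi(C\eps^6)^j$. Hence $I_n$ and $\chi_n$ vary by $\Ot(\eps^7)$, and $t_n=\phi_n-\tau/2-\chi_n$ by $o(L)$. The density is uniform up to $O(\eps^2)$, and $\hat\psi-\psi=\Ot(\eps)$. The mean of $\hat\psi-\psi$ over the curve is therefore $\eps^2{\cal A}\psi+\Ot(\eps^3)$. We sum this over the successive curves until $t_n$ reaches $t$ somewhere on the curve. A passage advances $\sigma$ by $(\eps^2/k)[1+\Ot(\eps)]$, so with $\sigma_1=\min(\sigma,\sigma_*)$,
\begin{equation}\label{dynkin}
\av{\psi(\sigma_1)}-\av{\psi(0)}=\Big\langle\int_0^{\sigma_1}k{\cal A}\psi\,d\sigma'\Big\rangle+\Ot(\eps).
\end{equation}

By Liouville's theorem, the distribution of $(u,\chi)$ over $B_{\eta/4}$ is at all times at most
\begin{equation}\label{dom}
[1+o(1)]\,\frac{\max w}{2\pi\Delta_k}\,dk\,d\chi,\qquad dk=du/k .
\end{equation}
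For $\psi=\psi_\eta$, Eqs.~(\ref{cut}) and (\ref{dom}) show that the right side of Eq.~(\ref{dynkin}) is $O(\eta)$. But $\psi_\eta$ equals $1$ initially and vanishes on a curve that leaves $B_{\eta/2}$. Hence {\it only a fraction $O(\eta)$ of the orbits is stopped before any fixed $\sigma$}, and the others remain in $B_{\eta/4}$. The argument applies equally with $4\eta$ in place of $\eta$.

\subsection{The relaxation law}
For a fixed $\psi$ with compact support in the band, we may now omit the stopping in Eq.~(\ref{dynkin}) at a cost $o(1)$. The averages $\av\psi$ are then equicontinuous in $\sigma$ up to $o(1)$. Along a subsequence, the distribution of $(u,\chi)$ converges, uniformly on bounded intervals of $\sigma$, to a probability distribution $\rho\,dk\,d\chi$ which obeys the bound (\ref{dom}). Put $\rho_1=\int\rho e^{-i\chi}d\chi$. Then $|\rho_1|\le\max w/\Delta_k$, and the choice $\psi=U(u)e^{-i\chi}$ gives
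\begin{equation}\label{weak}
\frac d{d\sigma}\int U\rho_1\,dk=\int({\cal M}U)\rho_1\,dk,\qquad
{\cal M}U=k\Big[\frac12(IF^2U')'-\Big(\frac{F^2}{8I}+i\Omega\Big)U\Big].
\end{equation}
This is the weak form of $\partial_\sigma\rho_1={\cal M}\rho_1$. By parabolic regularity $\rho_1$ is smooth in $B$ for $\sigma>0$. For a cutoff $\psi(u)$, integration by parts gives
\[
\frac d{d\sigma}\int\psi^2|\rho_1|^2dk\le\int IF^2\psi'^2|\rho_1|^2du-\int\frac{\psi^2F^2}{4I}|\rho_1|^2du .
\]
By Eq.~(\ref{cut}) the first term on the right disappears as the cutoff is removed.

Apply this first to the difference of two bounded solutions with the same initial value, extended by zero to $\sigma<0$. The difference vanishes, so the limit does not depend on the subsequence. Thus ${\cal C}_E(\sigma)$ exists and is proportional to $\int\sqrt I\rho_1dk$. Applied to $\rho_1$ itself, the inequality shows that $\int|\rho_1|^2dk$ is nonincreasing and that $\int F^2|\rho_1|^2du$ is integrable over $\sigma$. Since $\rho_1$ is bounded and $F\neq0$ in $B$, it follows that ${\cal C}_E(\sigma)\to0$.

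Let $\ell=\ln(e\Delta/d)$. Equation (\ref{weak}) extends to every $U$ for which $|U|+d\,|U'|\le C\ell^2$ and ${\cal M}U$ is integrable, because a cutoff of width $\eta$ then produces an error $O(\eta\ln^2\eta)$. For $f$ with $\int_Bf\,du=0$, define ${\cal G}f$ by
\[
({\cal G}f)'=\frac{2}{IF^2}\int_{u_-}^uf\,du',\qquad {\cal G}f=0\ \text{at the centre of }B .
\]
Put $f_1=\Omega-\bar\Omega/k$. Given $\gamma>0$, choose a smooth, compactly supported $f$ with zero integral and $\int|f-f_1|du\le\gamma$. Then $U=1+i{\cal G}f=1+O(1/E)$ satisfies $\int|({\cal M}+i\bar\Omega)U|\,dk\le\gamma+O(1/E)$. We insert this in Eq.~(\ref{weak}) and let $E\to\infty$, then $\gamma\to0$. The result is ${\cal C}_E(\sigma)\to e^{-i\bar\Omega\sigma}$, which completes the proof of (b).

If both ends of $B$ are simple zeros, there are constants $F_0$ and $K$ such that on $B$
\begin{equation}\label{reg}
\frac{F_0d}{K\Delta}\le|F|\le F_0,\qquad |\Omega|\le\frac{KF_0^2}{\Delta},\qquad \max k\le K\min k .
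\end{equation}
In the rest of this subsection the constants depend only on $K$ and $w$. Put $I_+=E-u_+$, so that $I_+\le I\le2I_+$. Then $|\Theta|\le CF_0^2d/\Delta$, and $\Gamma$ lies between two constant multiples of $kF_0^2/I_+$. If $f$ has zero integral and $|f|\le\ell^j$, with $j=0$ or $1$, then $|{\cal G}f|\le C\Delta^2\ell^{j+1}/(I_+F_0^2)$. Define
\[
f_2=\frac{F^2}{8I}-f_1{\cal G}f_1-\frac\Gamma k,\qquad U=1+i{\cal G}f_1+{\cal G}f_2 .
\]
Integration by parts gives $-\int f_1{\cal G}f_1\,du=\int2\Theta^2/(IF^2)\,du$, so $f_2$ has zero integral by the definition of $\Gamma$. We find in turn ${\cal G}f_1=O(\delta\ell)$, $f_2=O(F_0^2\ell/I_+)$ and ${\cal G}f_2=O(\delta^2\ell^2)$. Substitution gives
\[
({\cal M}+\Gamma+i\bar\Omega)U=-k\Big[\Big(\frac{F^2}{8I}-\frac\Gamma k\Big)(U-1)+if_1{\cal G}f_2\Big]=O(\Gamma\delta\ell^2).
\]
By Eq.~(\ref{weak}), ${\cal U}=\int U\rho_1dk$ obeys ${\cal U}'=-(\Gamma+i\bar\Omega)\,{\cal U}+O(\Gamma\delta)$. Therefore ${\cal U}(\sigma)={\cal U}(0)e^{-(\Gamma+i\bar\Omega)\sigma}+O(\delta)$ for all $\sigma\ge0$. Since $\int\sqrt{I/I_+}\,\rho_1dk={\cal U}+O(\delta)$, this proves (c). The first term of $\Gamma$ is direct phase diffusion. The second is dephasing by a fluctuating frequency, as in the theory of motional narrowing \cite{AND54}.

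Near $u=v$, Lemma 1(i) shows that the zeros of $F$ are simple and that their spacing in $1/\kappa$ tends to one. Hence $\Delta\sim\kappa^3$, while $v-u_+\sim\kappa^2/2$. By Lemma 1(i) and (iii), the bounds (\ref{reg}) hold with $F_0=2F_*$ and with $K$ independent of the band. This proves (d).

\subsection{The Lyapunov exponent}
Define $G=\ln|\tau'J|$ where $u\in B_{\eta/2}$ and $|J|\ge\eps^4$, and $G=0$ elsewhere. Let $S=\sum_{0\le t_n\le t}G(I_n,\phi_n)$. Every orbit has $0\le S\le C\eps^{-2}\ln L$.

Consider first an orbit which is not stopped before $\sigma+1$. At each of its reflections, Eq.~(\ref{map}) maps the cone $|\delta I|\le\eps^6|\delta\phi|$ into itself and multiplies $|\delta\phi|$ by $|\tau'J|[1+\Ot(\eps)]\ge c\eps^{-6}$. The two edges of the cone span the plane. Passing to this basis, restoring the component along the flow, and including the two incomplete passages change the norm by at most a power of $L$. Thus
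\begin{equation}\label{good}
\ln\|D\Phi^t\|=S+\Ot(1/\eps).
\end{equation}

For the other orbits we need a bound valid on the whole energy surface. Put $\mu(x)=\max(e^{-|x|/2},1/L)$ and ${\cal N}^2=\mu^2\delta x^2+\delta p^2+\delta y^2+\delta P^2$. Since $|W''(x-\eps y)|\le C\mu^2$, the linearized equations give, between reflections,
\[
|\dot{\cal N}/{\cal N}|\le C\mu+|\dot\mu/\mu| .
\]
The right side is $C/L$ for $|x|>2\ln L$. At most $2+Ct/L$ passages enter $|x|\le2\ln L$. During each of them $\ddot x\le-ce^{-|x|}$. So $x(t)$ is concave, $\int|\dot\mu/\mu|dt\le4\ln L$, and the time spent in $[j,j+1]$ is at most $Ce^{|j|/2}$. The region $|x|\le2\ln L$ therefore contributes $O(\ln L)$ per passage.

A reflection changes ${\cal N}$ by a factor at most $1+CLe^{-L}/|p|$. Its mean contribution is exponentially small, because the flux measure at $x=-L$ is $dy\,dP$ and $\int dy\,dP/|p|$ is bounded. Apart from this contribution, $|\ln\|D\Phi^t\||\le C\eps^{-2}\ln L$. The stopped orbits have probability $O(\eta)$, and $\eta\ln L\to0$. Together with Eq.~(\ref{good}) this gives
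\[
\av{\ln\|D\Phi^t\|}=\av S+o(\eps^{-2}).
\]

It remains to compute $\av S$. Shifting the time window by $t_0$ changes $S$ by $\Ot(1)$ and makes it a function of $(I_0,\phi_0)$. By Sec.~IV\,C the distribution of this pair is independent of $w$ up to $\Ot(L^{-1/2})$, so we may take $w=1$. The Liouville volume of the ensemble is $Z=2\pi\Delta\bar\tau[1+\Ot(1/L)]$. Invariance of the measure gives
\[
\av S=\frac1Z\int_0^tdt'\int_{D(t')}G\,dI\,d\phi,
\]
where $D(t')$ is the set of reflection points whose orbit was in $B_\eta$ a time $t'$ earlier. By time reversal and the confinement estimate for $4\eta$, this set covers the band up to an area $O(\eta)$. Restoring that area changes the inner integral by $O(\eta\ln L)=o(1)$.

Finally, $\tau'=-2L/k^3+\Ot(1)$ and the mean of $\ln|\cos\phi|$ is $-\ln2$. By Eq.~(\ref{J}), the average of $G$ over $\phi$ is $\ln(\eps L|A|/k^3)+o(1)$, uniformly on $B_{\eta/2}$. By Eq.~(\ref{Fb}), extending the integral over $u$ to all of $B$ costs $o(1)$. This is Eq.~(\ref{lyap}), and Theorem 1 is proved.

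\section{The influence of the form of the coupling: a completely chaotic system}
In Theorem 1 the accessible fraction of phase space shrinks as the energy grows. We now show that even this is unnecessary. Replace the Woods-Saxon well by an infinitely deep square well, whose radius $\varrho(y)$ depends nonlinearly on the collective coordinate:
\begin{equation}\label{hard}
H=\frac12(p^2+P^2+y^2),\qquad 0\le x\le\varrho(y),\qquad y\ge-y_0,
\end{equation}
with elastic collisions. On $[-y_0,0]$ let $\varrho$ be any smooth function with $\varrho(-y_0)=0$, $\varrho'>0$ and $\varrho''>0$. For $y\ge0$ let $\varrho(y)=\varrho(0)$. The compressed particle turns the oscillator back shortly after it passes $y=0$, so the oscillation has period close to $\pi$. The system is now fixed, and only $E$ varies.

\begin{theorem}
For all sufficiently large $E$, almost every orbit of the system (\ref{hard}) has a positive infinite-time Lyapunov exponent, and the microcanonical mean is
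\begin{equation}
\av{\lambda_1}=\frac1{2\pi}\ln E+O(1).
\end{equation}
The ensemble which starts on the section $y=0$, $P>0$, uniformly in $x$ and $p$, satisfies
\begin{equation}\label{coh}
\Big|\av{y(t)}-\frac\pi4\sqrt{2E}\,|\sin t|\Big|\le Ct\qquad(t\ge0),
\end{equation}
with $C$ independent of $E$. Hence the half-life of its peak-to-peak amplitude obeys $T_{1/2}\ge c\sqrt E\ge c'\exp(\pi\av{\lambda_1})$.
\end{theorem}

{\it Proof.} Put $V=\sqrt{2E}$. As usual for billiards \cite{CHE06}, we ignore the null set of orbits which meet a corner, graze the wall, or collide infinitely often in a finite time.

We first show that a visit to the layer $y<0$ lasts at most $C/V$. In the layer $P$ never decreases, because $\dot P=-y$ and a collision with the curved wall gives $\Delta P=\varrho'|\Delta p|$. The total vertical distance travelled is thus at most $2y_0$, and the time with $|P|\ge cV$ is at most $2y_0/(cV)$. For small $c$, the remaining time is an interval during which $|p|\ge V/2$. A collision with the curved wall inside this interval would reverse the sign of $p$ and raise $P$ by at least $\varrho'(-y_0)V>2cV$, which is impossible. So the interval lasts at most $4\varrho(0)/V$. A visit without a collision on the curved wall would last $\pi$, so every visit contains one.

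Each flight in $y>0$ lasts exactly $\pi$. The $n$th return to the section thus occurs at time $n\pi+O(n/V)$. Since $|\dot y|\le V$, we have $y(t)=P_n|\sin t|+O(n)$ for $n\pi\le t\le(n+1)\pi$, where $P_n$ is the momentum at that return. The return map preserves $dx\,dp$, so $\av{P_n}=\pi V/4$ for every $n$. This proves Eq.~(\ref{coh}).

For the exponent we follow a diverging wave front, as for dispersing billiards \cite{SIN70}. The flat walls are removed by unfolding. In the layer the orbits are billiard trajectories of the Maupertuis metric $(1-y^2/V^2)(dx^2+dy^2)$, with length at most $C$. The Gaussian curvature is $O(V^{-2})$. The curved wall is dispersing, with geodesic curvature $k_g$ between two positive constants. A transverse variation $j$, as a function of arc length, therefore satisfies \cite{KOU18}
\[
j''=O(V^{-2})\,j\quad\text{between collisions},\qquad j'\to j'+\frac{2k_g}{\cos\varphi}\,j\quad\text{at a collision},
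\]
where $\varphi$ is the angle of incidence. On $y=0$, where the force vanishes, write $p=V\sin\vartheta$. There $j=\cos\vartheta\,\delta x$ and $j'=\delta\vartheta$. A flight maps $x$ to $x+\pi p$, so it leaves $j'$ unchanged and maps $j$ to $j+\pi V\cos^2\vartheta\,j'$.

The radius of the front, ${\cal R}=j/j'$, obeys ${\cal R}'=1+O(V^{-2}){\cal R}^2$ in the layer. Suppose that $0<{\cal R}\le C_0$ on the section. After the flight ${\cal R}\le4V$, if $V$ is large. In the layer it then stays positive, changes at a bounded rate, and is reduced by each collision to at most $1/(2k_g)$. So it returns with $0<{\cal R}\le C_0$, for a suitable $C_0$ independent of $V$. It follows that $|j|$ never decreases, and each cycle multiplies it by at least
\[
1+\pi V\cos^2\vartheta/C_0 .
\]
The logarithm of this factor is positive and has mean $\ln V+O(1)$ for the invariant measure $\cos\vartheta\,dx\,d\vartheta$. By Birkhoff's theorem its time average is positive almost everywhere.

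Conversely, the matrix of one cycle has norm at most $CV\prod(C/\cos\varphi)$, with one factor for each collision on the curved wall. The flux measure on that wall is proportional to $\cos\varphi\,d\varphi$, and its total mass is a bounded multiple of the flux through the section. The mean logarithm of the product is therefore bounded. The exponent per cycle thus exists almost everywhere, is positive, and has mean $\ln V+O(1)$. Every orbit crosses the section and every cycle lasts $\pi+O(1/V)$, which gives the stated mean. $\square$

\section{Conclusions}
We have proved that a harmonic oscillator coupled to a nonlinear one can become more unstable and yet relax more slowly as the energy is raised. For the Woods-Saxon model with weak coupling and a wide well, this occurs in every band between zeros of the collision amplitude. The exponent is given by Eq.~(\ref{lyap}), and in all but finitely many bands the half-life follows Eq.~(\ref{law}). Similar barriers, at zeros of a quasilinear diffusion coefficient, are known in the cyclotron heating of plasmas \cite{SAL06}. For the hard wall of Sec.~V the chaotic fraction is $100\%$ at all high energies, and both quantities diverge. KAM tori may accompany the effect, as they do in Ref.~\cite{PAP06}, but a mixed phase space is not necessary for it.

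Two questions remain open. For the system (\ref{hard}) we have given no upper bound on the half-life. For the system (\ref{H}) at nuclear parameter values, a proof would require control of a chaotic sea bordered by KAM tori.

\begin{thebibliography}{99}
\bibitem{KAN94} H.E. Kandrup and M.E. Mahon, Phys. Rev. E {\bf 49}, 3735 (1994).

\bibitem{BUR95} G.F. Burgio, M. Baldo, A. Rapisarda and P. Schuck, Phys. Rev. C {\bf 52}, 2475 (1995); M. Baldo, G.F. Burgio, A. Rapisarda and P. Schuck, {\it ibid.} {\bf 58}, 2821 (1998).

\bibitem{PAP06} P.K. Papachristou, E. Mavrommatis, V. Constantoudis, F.K. Diakonos and J. Wambach, Phys. Rev. E {\bf 73}, 016204 (2006); arXiv:nlin/0505048.

\bibitem{PAP08} P.K. Papachristou, E. Mavrommatis, V. Constantoudis, F.K. Diakonos and J. Wambach, Phys. Rev. C {\bf 77}, 044305 (2008); arXiv:0803.3336.

\bibitem{YAM96} Y.Y. Yamaguchi, Prog. Theor. Phys. {\bf 95}, 717 (1996); arXiv:chao-dyn/9602002.

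\bibitem{COL04} P. Collet and J.-P. Eckmann, J. Stat. Phys. {\bf 115}, 217 (2004); J. Slipantschuk, O.F. Bandtlow and W. Just, J. Phys. A {\bf 46}, 075101 (2013).

\bibitem{CHI79} B.V. Chirikov, Phys. Rep. {\bf 52}, 263 (1979).

\bibitem{LIC83} A.J. Lichtenberg and M.A. Lieberman, {\it Regular and Stochastic Motion} (Springer-Verlag, New York, 1983).

\bibitem{BLU20} A. Blumenthal, J. De Simoi and K. Zhang, Commun. Math. Phys. {\bf 374}, 187 (2020); arXiv:1806.06398.

\bibitem{DOL04} D. Dolgopyat, Trans. Amer. Math. Soc. {\bf 356}, 1637 (2004).

\bibitem{OAI26} OpenAI, {\it Positive Metric Entropy for the Standard Map at Large Parameters}, preprint (2026), github.com/openai/math.

\bibitem{SLI26} S. Slijep\v{c}evi\'c, arXiv:2611.09361 (2026).

\bibitem{AND54} P.W. Anderson, J. Phys. Soc. Jpn. {\bf 9}, 316 (1954); R. Kubo, {\it ibid.} {\bf 9}, 935 (1954).

\bibitem{CHE06} N. Chernov and R. Markarian, {\it Chaotic Billiards} (American Mathematical Society, Providence, 2006).

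\bibitem{SIN70} Ya.G. Sinai, Russ. Math. Surv. {\bf 25}, 137 (1970); M. Wojtkowski, Commun. Math. Phys. {\bf 105}, 391 (1986).

\bibitem{KOU18} M. Kourganoff, Discrete Contin. Dyn. Syst. {\bf 38}, 1145 (2018).

\bibitem{SAL06} A. Salmi {\it et al.}, Plasma Phys. Control. Fusion {\bf 48}, 717 (2006).
\end{thebibliography}
\end{document}
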